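\documentclass[twocolumn,floatfix,prd,nofootinbib]{revtex4-2}

\usepackage{amsmath,amssymb}
\begin{document}

\title{A Second Charge and the First Law of Rotating Regular Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rotating regular black holes produced by the Newman--Janis algorithm have two defects. No matter Lagrangian is known whose field equations they solve, and their geometric temperature and area entropy violate the first law. We show that the second defect persists in the recently proposed phase space of the singular ``mother'' black hole, and we remove both. For an arbitrary mass function we give, in closed form, a covariant nonlinear electrodynamics with two gauge fields that has the rotating metric as an exact solution, in flat or anti-de Sitter asymptotics. We also prove that one gauge field is not enough. The mass, the spin and two magnetic charges are independent integration constants, and they obey an exact first law and Smarr relation at every spin. The rotating Bardeen, Hayward and Fan--Wang black holes are selected by two constraints: the known one on the mass, and a new one that ties the second charge to the square of the spin. The work associated with this charge is the term missing from the earlier first law.
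\end{abstract}

\maketitle

{\it Introduction -} Under broad conditions, gravitational collapse in general relativity leads to geodesic incompleteness \cite{HP}. Regular black holes, such as those of Bardeen and Hayward \cite{Bardeen,Hayward}, replace the central singularity by a core of finite curvature. In spherical symmetry they can be derived from an action. Ay\'on-Beato and Garc\'ia found sources in nonlinear electrodynamics (NED), including one for the Bardeen metric \cite{ABG1,ABG2}, and the method was later extended to general mass functions \cite{Bronnikov,FW,TSA}.

The static thermodynamics is also understood. Ma and Zhao observed that the surface gravity disagrees with the temperature obtained by differentiating the mass \cite{MZ}. Ma, Li and Shi traced this to the regularity condition, which ties the mass to the charge and the coupling \cite{MLS}. The usual first law holds on the larger family of singular ``mother'' black holes, and the condition is to be imposed after differentiation (see also Ref.~\cite{TAIY}).

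With rotation the situation is much less satisfactory. The Newman--Janis algorithm \cite{NJ,BM,AA,TSA2} gives a G\"urses--G\"ursey metric \cite{GG}, namely Kerr with $M$ replaced by $m(r)$. This metric does not solve the NED equations of its static seed \cite{RJ,KTS}. Exact rotating NED solutions were found by Garc\'ia-D\'iaz \cite{GD,AB} and extended within a polynomial ansatz \cite{GUB,GUBLM}, but they are singular. Exact noncircular solutions exist in generalized Proca theory \cite{Fernandes}, with a first law established to second order in the spin \cite{LWWL}. To our knowledge no Lagrangian has been found for the rotating Bardeen or Hayward metric, a gap noted recently in Ref.~\cite{Takeuchi}.

Li, Zhang and Iminniyaz proposed that the prescription of Ref.~\cite{MLS} nevertheless carries over to these metrics \cite{LZI}, and then applied it in anti-de Sitter (AdS) space \cite{LZI2}. They take the first law to hold in the phase space $\{S,J,q,\alpha\}$, where $q$ is the regularization parameter and $\alpha$ is the NED coupling.

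An example shows that this space is too small. The horizon $r_+$ of the rotating mother black hole is the largest zero of $\Delta=r^2+a^2-2Mr+h(r)$, where $h=2r[M-m(r)]$ depends only on $r$, $q$ and $\alpha$. At fixed $q$ and $\alpha$ we have $\Delta'dr_+=2r_+dM-2a\,da$. Insert this into $T\,dS+\Omega\,dJ$, with $S=\pi(r_+^2+a^2)$, $T=\Delta'(r_+)/4S$, $\Omega=\pi a/S$ and $J=Ma$. The result is
\begin{equation}\label{defect}
dM-T\,dS-\Omega\,dJ=-\frac{a\,h'(r_+)}{2(r_+^2+a^2)}\,da .
\end{equation}
No choice of potentials for $q$ and $\alpha$ can absorb the right side. At fixed $J$ we have $da=-a\,dM/M$, so
\begin{equation}\label{wrongT}
\Big(\frac{\partial M}{\partial S}\Big)_{J,q,\alpha}
=T\Big[1-\frac{a^2h'(r_+)}{2M(r_+^2+a^2)}\Big]^{-1}.
\end{equation}
For the Hayward profile, $h=2q^6r/[\alpha(r^3+q^3)]$. The regular black hole with $q=a=1$ and $M=1/\alpha=45/32$ has $r_+=2$ and $T=1/(30\pi)$, whereas Eq.~(\ref{wrongT}) gives $27T/28$.

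Similar failures of integrability are known for other deformations of Kerr \cite{RT,YYM}. They can be avoided by postulating that the deformation depends on $r^2+a^2$ \cite{CCIOY,CCO}, but that changes the metric and supplies no field equations.

Here we keep the metric and construct a theory that it solves. The theory has two gauge fields, and the right side of Eq.~(\ref{defect}) is the work term of the second magnetic charge. We follow the reverse construction of Ref.~\cite{ABG2} and the method of aligned fields of Refs.~\cite{SGP,GD}. The new ingredient is the second field, which allows the mass function to be arbitrary.

We first set up the field equations and recall the static constraint. We then prove that a single gauge field cannot source the rotating metric, and give the theory with two fields and its solutions. Finally we derive the thermodynamics in the full phase space and impose regularity.

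{\it Field equations and the static constraint -} Consider gauge fields $F_I=dA_I$ with the action
\begin{equation}\label{action}
\frac1{16\pi}\int d^4x\sqrt{-g}\,\big[R-2\Lambda-\mathcal L(F_I)\big],
\end{equation}
where $\Lambda=-3/\ell^2\le0$. Define two-forms $K_I$ by $\delta\mathcal L=2K_I^{\mu\nu}\delta F_{I\mu\nu}$ at fixed metric, with a sum over $I$. The field equations are
\begin{equation}\label{eom}
\begin{aligned}
d{*K_I}&=0,\\
G_{\mu\nu}+\Lambda g_{\mu\nu}&=2K_{I(\mu}{}^{\lambda}F_{I\nu)\lambda}-\tfrac12g_{\mu\nu}\mathcal L .
\end{aligned}
\end{equation}

Given an orthonormal frame, put $\sigma=e^2\wedge e^3$ and $\tau=e^1\wedge e^0$, with the orientation $*\tau=\sigma$, $*\sigma=-\tau$. We call $B\sigma+E\tau$ an aligned form of amplitude $B+iE$. The Hodge star multiplies amplitudes by $-i$. Suppose that $F_I$ and $K_I$ are aligned, with amplitudes $B_I+iE_I$ and $H_I+iD_I$. Then the source in Eq.~(\ref{eom}) has frame components $\mathrm{diag}(\rho,-\rho,\Pi,\Pi)$, where
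\begin{equation}\label{stress}
\rho=2D_IE_I+\tfrac12\mathcal L,\qquad \Pi=2H_IB_I-\tfrac12\mathcal L .
\end{equation}

Take first a single field with Lagrangian $\mathcal L_0(\mathcal F)$, $\mathcal F=F_{\mu\nu}F^{\mu\nu}$. A static monopole of charge $p>0$ has $\mathcal F=2p^2/r^4$ and $m'=r^2\mathcal L_0/4$ \cite{FW}. With $m_0=m(\infty)$, this integrates to
\begin{equation}\label{Wdef}
\begin{aligned}
&2r[m_0-m(r)]=p^2\,W(r^2/p),\\
&W(u)=\frac{\sqrt u}{2}\int_{\sqrt u}^\infty x^2\mathcal L_0(2/x^4)\,dx .
\end{aligned}
\end{equation}
The function $W$ depends only on the theory, and
\begin{equation}\label{WL}
W-2uW'=\tfrac12u^2\mathcal L_0(2/u^2).
\end{equation}
Conversely, any smooth $m(r)$ defines a $W$ through the first line of Eq.~(\ref{Wdef}). Maxwell theory has $W=1$.

The Fan--Wang class \cite{FW,TSA}, with $\mu\ge3$ and $\nu>0$, has
\begin{equation}\label{FWW}
W=4x\Big[1-\frac{x^\mu}{(1+x^\nu)^{\mu/\nu}}\Big],\qquad x^2=\frac{u}{\sqrt{2\alpha}} .
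\end{equation}
Writing $p=q^2/\sqrt{2\alpha}$ gives
\begin{equation}\label{FWm}
m(r)=m_0-\frac{q^3}{\alpha}\Big[1-\frac{r^\mu}{(r^\nu+q^\nu)^{\mu/\nu}}\Big].
\end{equation}
The centre is regular when $m_0=q^3/\alpha$. The Bardeen and Hayward cases are $(\mu,\nu)=(3,2)$ and $(3,3)$.

{\it The rotating ``mother'' black hole -} Let $y=a\cos\theta$, $z=r+iy$, $\Sigma=|z|^2$ and $\Xi=1-a^2/\ell^2>0$. The rotating metric is
\begin{equation}\label{metric}
ds^2=-\frac{\Delta}{\Sigma}\omega_1^2+\frac{\Sigma}{\Delta}dr^2
+\frac{\Sigma}{\Delta_\theta}d\theta^2+\frac{\Delta_\theta\sin^2\theta}{\Sigma}\omega_2^2,
\end{equation}
where $\Delta_\theta=1-y^2/\ell^2$ and
\begin{equation}\label{Delta}
\begin{aligned}
\omega_1&=dt-\frac{a\sin^2\theta}{\Xi}d\phi,\qquad
\omega_2=\frac{r^2+a^2}{\Xi}d\phi-a\,dt,\\
\Delta&=(r^2+a^2)(1+r^2/\ell^2)-2m_0r+h(r).
\end{aligned}
\end{equation}
The mother black holes of Refs.~\cite{LZI,LZI2} have $h=p^2W(r^2/p)$. In the frame displayed by Eq.~(\ref{metric}),
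\begin{equation}
\tau=dr\wedge\omega_1,\qquad \sigma=\sin\theta\,d\theta\wedge\omega_2 .
\end{equation}
These forms extend smoothly through the zeros of $\Delta$ in ingoing Kerr coordinates, so the sign of $\Delta$ plays no role below.

The metric belongs to Carter's class, whose curvature is known \cite{Carter,Plebanski,GG}. For any $h$, the tensor $G_{ab}+\Lambda g_{ab}$ equals $\mathrm{diag}(\rho,-\rho,\Pi,\Pi)$ with
\begin{equation}\label{curv}
\rho=\frac{h-rh'}{\Sigma^2},\qquad \Pi=\rho+\frac{h''}{2\Sigma}.
\end{equation}
The only nonzero Weyl scalar is, up to conjugation,
\begin{equation}\label{weyl}
\psi=-\frac{m_0}{z^3}+\frac1{12\Sigma}\Big(h''-\frac{6h'}{z}+\frac{12h}{z^2}\Big).
\end{equation}

We also need the aligned closed forms. From $d\phi=\Xi(\omega_2+a\omega_1)/\Sigma$ one finds
\[
d(\omega_1/\Sigma)=-a^{-1}d(\omega_2/\Sigma)=-2(r\tau+y\sigma)/\Sigma^2 .
\]
Hence, for any $X(r)$ and $Z(y)$,
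\begin{equation}\label{pot}
d\Big[\frac{X\omega_1-Z\omega_2/a}{\Sigma}\Big]=f_y\,\sigma+f_r\,\tau,\qquad f=\frac{X+Z}{\Sigma}.
\end{equation}
Conversely, let $a\ne0$ and let $B\sigma+E\tau$ be closed, stationary and axisymmetric. Its contraction with $\partial_t$ is closed, so locally $E=f_r$ and $B=f_y$. Closure of its contraction with $\partial_\phi$ gives $(\Sigma f)_{ry}=0$. Thus Eq.~(\ref{pot}) is the general such form.

We can now exclude a single gauge field. Suppose that $a\neq0$ and
\begin{equation}\label{core}
h=2m_*r+n(r),\qquad n=O(r^4),\quad n'=O(r^3)
\end{equation}
as $r\to0$, for some constant $m_*$. This is the behavior of the mother of a regular black hole. Suppose also that $\rho+\Pi\ne0$ on the equator for $0<r<r_0$. {\it Then the metric (\ref{metric}) does not solve Eq.~(\ref{eom}) with one smooth, stationary and axisymmetric gauge field, for any Lagrangian depending on its two invariants.}

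To prove this, note that the traceless stress tensor of one field is a multiple of Maxwell's. Near the equator, Eq.~(\ref{curv}) therefore forces $F$ and $K$ to be aligned. So $F$ and $*K$ have the form (\ref{pot}), with functions $f$ and $\tilde f$. Write $(f,\tilde f)=(\mathbf X+\mathbf Z)/\Sigma$ with $\mathbf Z(0)=0$, and let $[\,,]$ be the determinant on $\mathbb R^2$. Equation (\ref{stress}) gives $\rho+\Pi=2(f_r\tilde f_y-f_y\tilde f_r)$. With $\mathcal D=r^2\partial_r-2r$, comparison with Eq.~(\ref{curv}) yields
\begin{equation}\label{onefield}
\begin{aligned}
&[\mathcal D\mathbf X,\mathbf Z']+[\mathbf X',y^2\mathbf Z'-2y\mathbf Z]+2y[\mathbf X,\mathbf X']\\
&\qquad-2r[\mathbf Z,\mathbf Z']=\tfrac14\Sigma^2n''+\Sigma(n-rn').
\end{aligned}
\end{equation}
Let $\mathbf z_k$ be the Taylor coefficients of $\mathbf Z$ at $y=0$, and put $X_k=[\mathbf X,\mathbf z_k]$. The orders $y^0$, $y^2$ and $y^3$ of Eq.~(\ref{onefield}) are
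\begin{equation}
\begin{aligned}
\mathcal DX_1&=\tfrac14r^4n''+r^2(n-rn'),\\
3\mathcal DX_3&=X_1'+2r[\mathbf z_1,\mathbf z_2]+\tfrac12r^2n''+n-rn',\\
\mathcal DX_4&=r[\mathbf z_1,\mathbf z_3].
\end{aligned}
\end{equation}
Since $\mathcal Dr^2=0$ and $\mathcal D1=-2r$, their solutions are
\begin{equation}
\begin{aligned}
X_1&=\tfrac14r^2n'-rn+c_1r^2,\\
X_3&=\tfrac14n'+c_2+c_3r^2,\\
X_4&=-\tfrac12[\mathbf z_1,\mathbf z_3]+c_4r^2 .
\end{aligned}
\end{equation}

If $[\mathbf z_1,\mathbf z_3]=0$, a nontrivial combination $\lambda_1X_1+\lambda_3X_3$ vanishes. Otherwise $X_4\ne0$, so $\mathbf z_4$ is a nontrivial combination of $\mathbf z_1$ and $\mathbf z_3$, and $\lambda_1X_1+\lambda_3X_3=X_4$. In either case there are constants $b_0,b_2$ such that
\begin{equation}\label{ode}
(\lambda_1r^2+\lambda_3)\,n'-4\lambda_1r\,n=b_0+b_2r^2 .
\end{equation}
The left side is $O(r^3)$, so $b_0=b_2=0$ and $n\propto(\lambda_1r^2+\lambda_3)^2$ near $r=0$. By Eq.~(\ref{core}), $n$ is then a constant multiple of $r^4$. This makes $\rho+\Pi$ vanish on the equator, a contradiction.

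For the Fan--Wang class, $n$ is analytic on $r>0$ and is not a multiple of $r^4$. Equation (\ref{ode}) on any interval extends to all $r>0$, so a single field fails even in the exterior alone.

{\it An exact source with two gauge fields -} For two-forms $F$ and $F'$ define
\[
\langle F,F'\rangle=\tfrac12\big(F_{\mu\nu}F'^{\mu\nu}+iF_{\mu\nu}{*F'}^{\mu\nu}\big).
\]
If $F$ is aligned, this is the amplitude of $F$ times the amplitude of the aligned part of $F'$. From two gauge fields we form the scalars $w$, $v$ and $\mathcal U$:
\begin{equation}\label{inv}
w^2=\langle F_1,F_1\rangle,\quad v=\frac{\langle F_1,F_2\rangle}{w},\quad
\mathcal U=\frac{1+is-v}{w}.
\end{equation}
Here $c=\cos\gamma$, $s=\sin\gamma$ and $\gamma=\arg w$. For any smooth real function $W$ on $u>0$, our Lagrangian is
\begin{equation}\label{Lag}
\boxed{\;\mathcal L=2\,\mathrm{Re}\big[w^2\,W(\mathcal U)-(1+c)\,w\,W'(\mathcal U)\big].\;}
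\end{equation}
At a complex argument, $W(u+i\zeta)$ means $W(u)+i\zeta W'(u)$, and likewise for $W'$. The domain is $w\ne0$, $\mathrm{Re}\,\mathcal U>0$.

The root $w$ is chosen continuously, with $\mathrm{Re}\,w>0$ near infinity. One may equivalently regard $w$ as an auxiliary scalar and impose the first relation in Eq.~(\ref{inv}) with a multiplier, which makes the action single valued. For $w\neq0$ the equation of $w$ only determines that multiplier.

If $F_2=0$ and $F_1$ is purely magnetic, then $\mathcal U=1/B_1$, and Eq.~(\ref{WL}) gives $\mathcal L=\mathcal L_0(\mathcal F)$. So Eq.~(\ref{Lag}) extends the static theory, and it introduces no new coupling.

{\it For all constants $m_0$, $a$, $p>0$ and $\beta$ with $|a|<\ell$, the metric (\ref{metric}) with}
\begin{equation}\label{sol}
\begin{aligned}
&h=p^2W(u),\qquad u=\frac{r^2-\beta}{p},\\
&A_1=-\frac{p\cos\theta}{\Sigma}\,\omega_2,\qquad
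A_2=-\frac{(y^2+\beta)\cos\theta}{\Sigma}\,\omega_2
\end{aligned}
\end{equation}
{\it solves all the field equations of the theory (\ref{Lag}) in the region $r>0$, $u>0$.} The choice $\beta=0$ gives the G\"urses--G\"ursey metric with an arbitrary mass function. The field $A_1$ is the Kerr--Newman monopole, while $A_2$ has a cubic profile of the kind that occurs in Ref.~\cite{GD}.

We verify the claim in four steps. First we evaluate the invariants. Both fields have the form (\ref{pot}), with
\[
f_1=\frac{py}{\Sigma},\qquad f_2=\frac{y^3+\beta y}{\Sigma}=y-uf_1 .
\]
Their amplitudes $(\partial_y+i\partial_r)f_I$ are
\begin{equation}\label{amp}
w=\frac{p}{z^2},\qquad v=1+is-uw ,
\end{equation}
where $|w|=p/\Sigma$, $1+c=2r^2/\Sigma$ and $s=-2ry/\Sigma$. Therefore $\mathcal U=u$, which is real.

Second, we compute $K_I$. Under an arbitrary variation of the two forms about this configuration, $\delta w$ and $\delta v$ are the amplitudes of the aligned parts of $\delta F_1$ and $\delta F_2$. Hence the $K_I$ are aligned, and their amplitudes $\eta_I=H_I+iD_I$ follow from $\delta\mathcal L=4\,\mathrm{Re}(\eta_1\delta w+\eta_2\delta v)$. We have $w\,\delta\mathcal U=ic\,\delta\gamma-\delta v-u\,\delta w$ and
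\begin{equation}
\begin{aligned}
\tfrac12\delta\mathcal L=\mathrm{Re}\big\{&[2wW-(1+c)W']\,\delta w+swW'\delta\gamma\\
&+[wW'-(1+c)W'']\,w\,\delta\mathcal U\big\}.
\end{aligned}
\end{equation}
The coefficient of $\delta\gamma$ is $W'\,\mathrm{Re}[(s+ic)w]$, which vanishes because $(s+ic)w=i|w|$. What remains is
\begin{equation}\label{eta}
\begin{aligned}
\eta_I&=k_I(u)\,w-(1+c)\,k_I'(u),\\
k_1&=W-\tfrac12uW',\qquad k_2=-\tfrac12W'.
\end{aligned}
\end{equation}

Third, for any function $k(u)$,
\[
(\partial_y+i\partial_r)\frac{p\,r\,k}{\Sigma}=-i\big[kw-(1+c)k'\big].
\]
The amplitude of $*K_I$ is $-i\eta_I$, so Eq.~(\ref{pot}) shows that
\begin{equation}\label{dual}
*K_I=d\tilde A_I,\qquad \tilde A_I=\frac{p\,r\,k_I(u)}{\Sigma}\,\omega_1 .
\end{equation}
Both gauge field equations are thus satisfied.

Fourth, Eq.~(\ref{amp}) gives $B_2=1-uB_1$ and $E_2=s-uE_1$, with $B_1=c|w|$ and $E_1=s|w|$. Then
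\begin{equation}\label{pieces}
\begin{aligned}
2D_IE_I&=2E_1^2W-s^2|w|W',\\
2H_IB_I&=2B_1^2W-(2+c)B_1W'+(1+c)W'',\\
\tfrac12\mathcal L&=(B_1^2-E_1^2)W-(1+c)B_1W',
\end{aligned}
\end{equation}
and Eq.~(\ref{stress}) becomes
\begin{equation}
\begin{aligned}
\rho&=|w|^2W-(1+c)|w|W',\\
\Pi&=\rho+|w|W'+(1+c)W''.
\end{aligned}
\end{equation}
Since $h'=2prW'$ and $h''=2pW'+4r^2W''$, these are exactly the expressions in Eq.~(\ref{curv}). The Einstein equations hold, which completes the proof. The case $a=0$ follows by continuity.

The forms $\tilde A_I$ are smooth on each sphere, so both electric charges vanish. The magnetic charges $Q_I=\frac1{4\pi}\oint F_I$ are
\begin{equation}\label{charges}
Q_1=\frac p\Xi,\qquad Q_2=\frac{a^2+\beta}{\Xi}.
\end{equation}
In terms of them, $u=[(r^2+a^2)/\Xi-Q_2]/Q_1$. The dependence on $r^2+a^2$ postulated in Refs.~\cite{CCIOY,CCO} thus appears here, at fixed charges, in a solution of field equations.

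We call a solution regular if all polynomial invariants of its Riemann tensor are bounded, as in Ref.~\cite{TF}. {\it In the Fan--Wang class, the solution (\ref{sol}) is regular if and only if}
\begin{equation}\label{constraints}
m_0=\frac{q^3}{\alpha}\qquad\text{and}\qquad Q_2=\frac{a^2}{\Xi}.
\end{equation}
The second condition says that $\beta=0$. If $\beta<0$, then $h(0)>0$, and $\rho\simeq h(0)/r^4$ diverges on the equator. If $\beta>0$, then $h\simeq2(q^3/\alpha)\sqrt{r^2-\beta}$ near $r=\sqrt\beta$, so $h'$ and $\rho$ diverge there. In both cases an eigenvalue of the Einstein tensor is unbounded.

If $\beta=0$, then $h=2(q^3/\alpha)r+n$, where the $j$th derivative of $n$ is $O(r^{4-j})$. Because $r\le|z|$, Eqs.~(\ref{curv}) and (\ref{weyl}) show that $\rho$ and $\Pi$ are bounded and that $\psi=(q^3/\alpha-m_0)/z^3+O(1)$. This proves the statement.

For $\Lambda=0$, a single theory with fixed $\alpha$ therefore contains regular solutions of every positive mass and every spin. Those with a horizon are the rotating regular black holes of Refs.~\cite{BM,TSA2,LZI}.

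{\it Thermodynamics of rotating regular black holes -} We first work with the full family (\ref{sol}). Assume that $W=O(u^{(1-\epsilon)/2})$ at large $u$ for some $\epsilon>0$, and that this estimate can be differentiated in $u$ and $\alpha$. The Fan--Wang class has $\epsilon=\nu$. Then $h=o(r)$, and the mass and angular momentum are those of Kerr--AdS \cite{GPP},
\begin{equation}
M=m_0/\Xi^2,\qquad J=aM .
\end{equation}
We take $M>0$. The four charges $M$, $J$, $Q_1$, $Q_2$ are independent, and they determine $m_0$, $a$, $p$, $\beta$.

Let $r_+$ be the largest zero of $\Delta$ and $u_+=u(r_+)$. The horizon generator is $\chi=\partial_t+a\Xi(r_+^2+a^2)^{-1}\partial_\phi$. The area entropy, the Hawking temperature and the angular velocity relative to a nonrotating frame at infinity are
\begin{equation}\label{geom}
\begin{gathered}
S=\frac{\pi(r_+^2+a^2)}{\Xi},\qquad T=\frac{\Delta'(r_+)}{4\pi(r_+^2+a^2)},\\
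\Omega=\frac{a(1+r_+^2/\ell^2)}{r_+^2+a^2}.
\end{gathered}
\end{equation}
The magnetic potentials are the horizon values of $\chi\cdot\tilde A_I$, which vanishes at infinity. They are constant over the horizon:
\begin{equation}\label{Psi}
\Psi_I=\frac{p\,r_+k_I(u_+)}{r_+^2+a^2}.
\end{equation}

The potential for the coupling can also be computed from the fields. By Eq.~(\ref{pieces}),
\[
\tfrac12\Sigma\mathcal L=h\,\partial_y\frac{y(r^2-y^2)}{\Sigma^2}-rh'\,\partial_y\frac y\Sigma ,
\]
so that $\int_0^\pi\Sigma\mathcal L\sin\theta\,d\theta=-4\,[rh/(r^2+a^2)]'$. The Lagrangian is linear in $W$, and the same identity applies to $\partial_\alpha\mathcal L$. With $\sqrt{-g}=\Sigma\sin\theta/\Xi$ we obtain
\begin{equation}\label{Acal}
\mathcal A\equiv\frac1{16\pi}\int_{r>r_+}\!\!\partial_\alpha\mathcal L\,\sqrt{-g}\,d^3x
=\frac{p^2r_+\,\partial_\alpha W(u_+)}{2\Xi(r_+^2+a^2)} .
\end{equation}

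To derive the first law, put $\xi=S/\pi$. Then
\[
u_+=\frac{\xi-Q_2}{Q_1},\qquad 1+\frac{\xi}{\ell^2}=\frac{1+r_+^2/\ell^2}{\Xi},
\]
and $r_+^2=\xi-a^2(1+\xi/\ell^2)$. The horizon equation becomes $2Mr_+=N$, where
\begin{equation}\label{N}
N=\xi+\frac{\xi^2}{\ell^2}+Q_1^2\,W\Big(\frac{\xi-Q_2}{Q_1}\Big).
\end{equation}
Squaring it gives the mass formula
\begin{equation}\label{mass}
M^2=\frac{N^2}{4\xi}+J^2\Big(\frac1\xi+\frac1{\ell^2}\Big).
\end{equation}
Its right side contains only $S$, $J$, $Q_1$, $Q_2$ and the couplings. For $W=1$ it is the Kerr--Newman--AdS formula \cite{CCK}.

Differentiating $\xi M^2$ and using $N=2Mr_+$ and $J=aM$, we find
\begin{equation}\label{dM}
\begin{aligned}
dM={}&\frac{r_+}{2\xi}dN-\frac{M\Xi}{2\xi}d\xi+\Omega\,dJ+\frac{Ma^2}{2}d\ell^{-2},\\
dN={}&\Big(1+\frac{2\xi}{\ell^2}+Q_1W'\Big)d\xi+2Q_1k_I\,dQ_I\\
&+Q_1^2\,\partial_\alpha W\,d\alpha+\xi^2d\ell^{-2}.
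\end{aligned}
\end{equation}
The coefficient of $d\xi$ in $dM$ is
\[
\frac{r_+\big[\Xi+2(r_+^2+a^2)/\ell^2+pW'\big]-m_0}{2(r_+^2+a^2)}
=\frac{\Delta'(r_+)}{4(r_+^2+a^2)},
\]
which equals $\pi T$. The coefficients of $dQ_I$ and $d\alpha$ are precisely those in Eqs.~(\ref{Psi}) and (\ref{Acal}). With the pressure $P=3/(8\pi\ell^2)$, we conclude that
\begin{equation}\label{first}
\begin{aligned}
dM={}&T\,dS+\Omega\,dJ+\Psi_1dQ_1+\Psi_2dQ_2\\
&+\mathcal A\,d\alpha+V\,dP,
\end{aligned}
\end{equation}
where $V=\frac43(r_+S+\pi aJ)$. This holds for every spin, including extremal horizons.

When $W$ depends on $\alpha$ only through $u/\sqrt\alpha$, as in Eq.~(\ref{FWW}), Eq.~(\ref{mass}) is homogeneous. The variables $M$ and $Q_1$ have weight one, and $S$, $J$, $Q_2$, $\alpha$ and $1/P$ have weight two. Euler's theorem gives the Smarr relation
\begin{equation}\label{smarr}
M=2(TS+\Omega J+\Psi_2Q_2+\mathcal A\alpha-VP)+\Psi_1Q_1 .
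\end{equation}

We now impose the two constraints (\ref{constraints}). For $\Lambda=0$ the temperature of the regular black hole is
\begin{equation}\label{Treg}
T=\frac{1}{4\pi r_+}\Big[\frac{r_+^2-a^2}{r_+^2+a^2}-\frac{\mu q^\nu}{r_+^\nu+q^\nu}\Big].
\end{equation}
With $h$ and $h'$ evaluated at $r_+$, its other potentials are
\begin{equation}\label{regpot}
\begin{gathered}
\Psi_1=\frac{r_+(4h-r_+h')}{4Q_1(r_+^2+a^2)},\qquad
\Psi_2=-\frac{h'}{4(r_+^2+a^2)},\\
\mathcal A=\frac{r_+^2\Psi_2}{2\alpha}.
\end{gathered}
\end{equation}
Response functions are obtained in the same order. For example, differentiating Eq.~(\ref{mass}) twice in $\xi$ gives the heat capacity at fixed $J$, $Q_1$ and $Q_2$,
\begin{equation}
C=\frac{4\pi MTS}{(1+Q_1W')^2+2Mr_+W''-4\pi T(2M+TS)},
\end{equation}
to be evaluated at $u=r_+^2/Q_1$ for a regular black hole.

Compare this with setting $\beta=0$ before differentiating, which is what the Newman--Janis algorithm implicitly does. At fixed $q$, $\alpha$ and $\ell$, the charges (\ref{charges}) then vary with the spin, and Eq.~(\ref{first}) becomes
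\begin{equation}\label{defect2}
dM-T\,dS-\Omega\,dJ=\frac{2a}{\Xi^2}\Big(\Psi_2+\frac{p\Psi_1}{\ell^2}\Big)da .
\end{equation}
For $\Lambda=0$ this is Eq.~(\ref{defect}). For $\Lambda<0$ it is the term missing from the first law of Ref.~\cite{LZI2}. In the Hayward case the expression in parentheses is positive whenever $r_+^3>q^3/2$.

This also explains why Ref.~\cite{LZI} arrives at the correct temperature, Eq.~(\ref{Treg}). Its squared-mass formula is Eq.~(\ref{mass}) at $\Lambda=0$ with $a^2$ in place of $Q_2$, and its temperature is the derivative of that formula with both $a$ and $J$ held fixed. No such variation exists in the Newman--Janis family, where $M=J/a$. In the family (\ref{sol}) it does exist, as the variation at fixed $J$ and $Q_2$.

{\it Conclusion -} We have given the rotating regular black holes an action and a first law. Our results are as follows.

(1) Every G\"urses--G\"ursey metric with a smooth mass function, and its AdS extension, is an exact solution of Einstein gravity coupled to the Lagrangian (\ref{Lag}). The Lagrangian is fixed by the static theory and contains neither the mass, the spin nor the charges. For the Fan--Wang class, and more generally under the conditions stated with Eq.~(\ref{core}), two gauge fields are necessary as well as sufficient.

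(2) The first law does not hold in the phase space $\{S,J,q,\alpha\}$. It holds exactly in $\{S,J,Q_1,Q_2,\alpha,P\}$, with the area entropy, the geometric $T$ and $\Omega$, and potentials $\Psi_I$ and $\mathcal A$ computed from the fields.

(3) Regularity imposes two constraints, $m_0=q^3/\alpha$ and $Q_2=a^2/\Xi$. The prescription of Ref.~\cite{MLS} is valid for rotating black holes once both are postponed until after differentiation.

Like its static predecessors, the Lagrangian was designed to produce the solutions. It is not unique, since one may add any term that vanishes to second order on aligned fields with real $\mathcal U$. The field equations are solved for $r>0$, and the gauge fields diverge at the ring, as the static monopole does at the centre. We make no claim about extension through the disk $r=0$, geodesic completeness, hyperbolicity or dynamical stability. Static regular black holes in single-field NED are known to be unstable \cite{DT}, and whether the freedom in the Lagrangian can avoid this remains open.

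\end{document}
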